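\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\proof}{{\tt Proof.} }
\newcommand{\qed}{\ $\Diamond$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Multivariate Wavelet Frames\\[4pt] from Markov Partitions}%
\footnote{Mathematics Subject Classification: 42C40, 41A25.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\begin{abstract}
We give a short elementary proof that every dilation matrix admits compactly
supported tight wavelet frames of any prescribed approximation order. The
wavelets are piecewise polynomials, and the frame obtained is an orthonormal
basis. The proof uses neither masks nor the Fourier transform.
\end{abstract}

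\subsection*{1. Introduction}

The quality of a tight wavelet frame decomposition
\begin{equation}
f=\sum_{i=-\infty}^{\infty}\sum_{k\in\zd}\sum_{\nu=1}^r
\langle f,\psi^{(\nu)}_{ik}\rangle\psi^{(\nu)}_{ik}
\label{dec}
\end{equation}
is measured by the rate at which its partial sums approach a smooth function.
Skopina~\cite{S} showed that, whatever the dilation matrix, compactly supported
wavelets can achieve any given approximation order. Her proof rests on a
polyphase criterion for vanishing moments, Dritschel's theorem on sums of
squares of trigonometric polynomials~\cite{Dr}, and the Unitary Extension
Principle~\cite{RS}. The shortest route known to us is the earlier one of
Han~\cite{H}. He brings the matrix to Smith normal form and takes tensor
products of univariate orthonormal filter banks with many vanishing moments.
This route still requires the construction of those filter banks (spectral
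factorization and matrix extension), square integrability of an infinite
product, the extension principle, and a theorem deriving approximation order
from vanishing moments.

Our goal is a proof that needs none of these tools. We cut $\rd$ into cells
compatible with the shifts and the dilation, and orthogonalize piecewise
polynomials on finitely many cells. The second step is the idea of
Alpert~\cite{A}, which Micchelli and Xu~\cite{MX} carried over to invariant
sets. For piecewise constants, see Gr\"ochenig and Madych~\cite{GM} (one
self-affine tile) and Flaherty and Wang~\cite{FW} (several tiles). The obstacle
for a general matrix is that the integer shifts of a self-affine tile may
overlap, and for some matrices they do so for every choice of digits
(Potiopa's example, see~\cite{LW}). We let the shifts overlap and take as cells
the pieces into which they cut one another. Such cutting is familiar from
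Bowen's construction of Markov partitions~\cite{B}; for Markov tilings of
expanding matrices see, e.g.,~\cite{HJ}. Thus the ingredients are classical,
and our contribution is the observation that together they prove the theorem.
The works just mentioned are cited for credit only: no result from them is used.

We fix the following notation. For a multi-index $\alpha\in\zd_+$, put
$[\alpha]=\alpha_1+\dots+\alpha_d$. The Euclidean norm is $|\cdot|$, and
$\|\cdot\|$ is the corresponding matrix norm. Given a positive integer $n$,
$\Pi$ denotes the space of polynomials on $\rd$ of total degree less than $n$,
and $W_2^n$ is the Sobolev space with the norm
$\sum_{[\alpha]\le n}\|D^\alpha f\|_2$.

A {\em dilation matrix} $M$ is a $d\times d$ integer matrix such that the least
modulus $\theta$ of its eigenvalues exceeds $1$. Put $m=|\det M|>1$. By the
spectral radius formula,
\begin{equation}
\|M^{-j}\|\le C_\lambda\lambda^{-j},\qquad j\ge0,\quad 1<\lambda<\theta .
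\label{rad}
\end{equation}
Let $D(M)\ni\nul$ be a set of {\em digits}, that is, of representatives of
$\zd/M\zd$. Then $D(M)+M\zd=\zd$.

Functions $\psi^{(1)},\dots,\psi^{(r)}\in L_2(\rd)$ generate the wavelet system
$\psi^{(\nu)}_{jk}=m^{j/2}\psi^{(\nu)}(M^j\cdot+k)$, $j\in\z$, $k\in\zd$. It is
a {\em tight frame} if
$\sum_{j,k,\nu}|\langle f,\psi^{(\nu)}_{jk}\rangle|^2=\|f\|_2^2$ for all
$f\in L_2(\rd)$. A compactly supported system has the {\em $VM^{n-1}$ property}
(vanishing moments up to order $n-1$) if $\int\psi^{(\nu)}q=0$ for all $\nu$
and all $q\in\Pi$. Let $S_jf$ be the part of the series~(\ref{dec}) with $i<j$.

\begin{defi}[\cite{S}]
The decomposition~(\ref{dec}) has approximation order $n$ if, for some $C>0$
and $\lambda>1$, the inequality
$\|f-S_jf\|_2\le C\lambda^{-jn}\|f\|_{W_2^n}$ holds for all $f\in W_2^n$ and
all $j$.
\end{defi}

\begin{defi}
A partition of $\rd$ into nonempty bounded Borel sets, called cells, is a
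Markov partition for $M$ if

(a) there are finitely many cells $Q_1,\dots,Q_p$ such that the sets $Q_l+k$,
$l=1,\dots,p$, $k\in\zd$, list all the cells, each exactly once;

(b) for every cell $Q$, the set $MQ$ is a finite union of cells.
\end{defi}

No regularity of the cells is required, and some of them may have measure zero.
We will prove the theorem of~\cite{S} in the following stronger form.

\begin{theo}
\label{main}
For every dilation matrix $M$ and every positive integer $n$, there are bounded
compactly supported functions $\psi^{(1)},\dots,\psi^{(r)}$ such that
$\{\psi^{(\nu)}_{jk}\}$ is an orthonormal basis for $L_2(\rd)$ with the
$VM^{n-1}$ property, and
\begin{equation}
\|f-S_jf\|_2\le C\|M^{-j}\|^n\|f\|_{W_2^n},\qquad f\in W_2^n,\quad j\in\z .
\label{est}
\end{equation}
In particular, $\{\psi^{(\nu)}_{jk}\}$ is a tight frame with approximation
order $n$. One can take any $\lambda\in(1,\theta)$, and $\lambda=|c|$ if $M$ is
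$c$ times the identity.
\end{theo}

\subsection*{2. Why is a partition enough for approximation?}

Given a Markov partition, let $V_j$, $j\in\z$, consist of those $f\in L_2(\rd)$
which, for every cell $Q$, agree almost everywhere on $M^{-j}Q$ with a
polynomial from $\Pi$. This space is closed, being an orthogonal sum of
finite-dimensional spaces. The unitary operator $f\mapsto m^{j/2}f(M^j\cdot)$
maps $V_i$ onto $V_{i+j}$, and $V_j\subset V_{j+1}$ by~(b). Let $P_j$ be the
orthogonal projection onto $V_j$. We estimate it by the standard argument with
a kernel and Taylor's formula (cf.\ \cite[Section~2]{S}).

\begin{theo}
\label{approx}
There is a constant $C$ such that
\begin{equation}
\|f-P_jf\|_2\le C\|M^{-j}\|^n\|f\|_{W_2^n},\qquad f\in W_2^n,\quad j\in\z .
\label{jack}
\end{equation}
For every $f\in L_2(\rd)$ we have $P_jf\to f$ as $j\to+\infty$ and $P_jf\to0$
as $j\to-\infty$, in the norm of $L_2(\rd)$.
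\end{theo}

\proof If $Q_l$ has positive measure, a nonzero polynomial cannot vanish almost
everywhere on it. Choose then a basis $\{q_{li}\}_i$ of $\Pi$, consisting of
real polynomials, which is orthonormal in $L_2(Q_l)$, and put
$$
K(x,y)=\sum_i q_{li}(x-k)\,q_{li}(y-k),\qquad x,y\in Q_l+k,\quad k\in\zd .
$$
Put $K(x,y)=0$ for all other pairs $(x,y)$. By~(a), $K$ is the kernel of $P_0$.
Since only finitely many polynomials and bounded sets are involved, there are
$C_1$ and $R$ such that $|K|\le C_1$ and $K(x,y)=0$ for $|x-y|>R$. Rescaling gives
\begin{align}
P_jf(x)&=m^j\int_{\rd}K(M^jx,M^jy)f(y)\,dy\label{ker1}\\
&=\int_{|u|\le R}K(M^jx,M^jx+u)\,f(x+M^{-j}u)\,du.\label{ker2}
\end{align}

Let $f\in C_c^\infty(\rd)$, and let $x$ be such that $M^jx$ lies in a cell of
positive measure; almost every $x$ has this property. By the definition of $K$,
the integral~(\ref{ker2}), with any $q\in\Pi$ in place of $f$, equals $q(x)$.
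Take for $q$ the Taylor polynomial of $f$ at $x$ of degree $n-1$. Then
$q(x)=f(x)$ and
$$
|(f-q)(x+h)|\le n|h|^n\sum_{[\alpha]=n}\int_0^1|D^\alpha f(x+th)|\,dt .
$$
Applying~(\ref{ker2}) to $f-q$, we obtain
$$
|P_jf(x)-f(x)|\le nC_1R^n\|M^{-j}\|^n\sum_{[\alpha]=n}\
\int_{|u|\le R}\int_0^1|D^\alpha f(x+tM^{-j}u)|\,dt\,du .
$$
For fixed $t$ and $u$, the $L_2$-norm of the integrand with respect to $x$ is
$\|D^\alpha f\|_2$. Hence Minkowski's inequality yields~(\ref{jack}), and
$P_jf\to f$ as $j\to+\infty$ by~(\ref{rad}). Also, by~(\ref{ker1}),
$$
\|P_jf\|_2^2=\langle P_jf,f\rangle\le C_1m^j\|f\|_1^2\longrightarrow0,
\qquad j\to-\infty .
$$
All three assertions now follow in general, because the $P_j$ are contractions
and $C_c^\infty(\rd)$ is dense both in $W_2^n$ and in $L_2(\rd)$.\qed

\subsection*{3. Existence of Markov partitions}

\begin{theo}
\label{part}
Every dilation matrix $M$ has a Markov partition.
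\end{theo}

\proof Consider the usual self-affine set
$$
T=\Big\{\sum_{j=1}^\infty M^{-j}s_j:\ s_j\in D(M)\Big\}.
$$
By~(\ref{rad}), $T$ is a continuous image of the compact space of digit
sequences, so it is compact. Clearly, $\nul\in T$ and
\begin{equation}
MT=T+D(M).
\label{self}
\end{equation}
The set $E=T+\zd$ is closed, contains $\zd$, and satisfies
$ME=T+D(M)+M\zd=E$. Therefore it contains all the lattices $M^{-j}\zd$,
$j\ge0$, whose union is dense by~(\ref{rad}). So $E=\rd$.

Label each point $x\in\rd$ by the nonempty set
$$
L(x)=\{k\in\zd:\ x\in T+k\},
$$
and put two points in the same cell if and only if they have the same label.
A cell is an intersection of some of the sets $T+k$ (at least one) with the
complements of all the others. Hence it is bounded and Borel. A bounded set $B$
meets only finitely many cells, since the labels of its points are subsets of
the finite set $(B-T)\cap\zd$.

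As $L(x+k)=L(x)+k$, integer shifts permute the cells. No nonzero shift fixes a
cell, because cells are bounded, and each cell has a shift among the finitely
many cells meeting $[0,1]^d$. This proves~(a).

By~(\ref{self}), $x\in T+k$ if and only if $Mx\in T+D(M)+Mk$. In other words,
$$
k\in L(x)\quad\Longleftrightarrow\quad
L(Mx)\cap\big(D(M)+Mk\big)\ne\emptyset .
$$
Thus the label of $Mx$ determines the label of $x$. Consequently, for any cell
$Q$, the set $MQ$ contains every cell that it meets. It meets finitely many,
being bounded. This proves~(b).\qed

For example, let $d=1$, $M=2$, $D(M)=\{0,3\}$. Then $T=[0,3]$, and its shifts
cover the line three times over. The cells are the intervals $(k,k+1)$ and the
points $\{k\}$, $k\in\z$.

\subsection*{4. Construction of compactly supported wavelets with the
$VM^{n-1}$ property}

The wavelets are obtained in three steps.
\medskip

{\bf Step 1.} Take the Markov partition from Theorem~\ref{part}, with the cells
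$Q_1,\dots,Q_p$ of condition~(a), and form the spaces $V_j$ of Section~2.
\medskip

{\bf Step 2.} For a cell $Q$, put
$$
W(Q)=\Big\{f\in V_1:\ f=0\ \mbox{outside}\ Q,\quad
\int_Q fq=0\ \ \mbox{for all}\ q\in\Pi\Big\}.
$$
By~(b), $Q$ is a finite union of sets $M^{-1}Q'$, where the $Q'$ are cells. So
$W(Q)$ is finite-dimensional and consists of bounded compactly supported
functions.
\medskip

{\bf Step 3.} Choose an orthonormal basis in each of the spaces
$W(Q_1),\dots,W(Q_p)$, and let $\psi^{(1)},\dots,\psi^{(r)}$ be all the
functions chosen.
\medskip

{\tt Proof of Theorem~\ref{main}.} The functions $\psi^{(\nu)}$ are bounded,
compactly supported and orthogonal to $\Pi$ by construction.

Let $f\in V_1$. By~(b), the product $\chi_Qf$ of $f$ with the characteristic
function of a cell $Q$ belongs to $V_1$. Moreover, $f\perp V_0$ if and only if
$\chi_Qf\in W(Q)$ for every $Q$. Hence
$$
V_1\ominus V_0=\bigoplus_Q W(Q)=\bigoplus_{l=1}^p\ \bigoplus_{k\in\zd}W(Q_l-k).
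$$
Since $M^{-1}Q'+k=M^{-1}(Q'+Mk)$, the space $V_1$ is invariant under integer
shifts, and so is $\Pi$. Therefore $f\mapsto f(\cdot+k)$ maps $W(Q_l)$ onto
$W(Q_l-k)$. It follows that $\{\psi^{(\nu)}_{0k}\}_{k,\nu}$ is an orthonormal
basis for $V_1\ominus V_0$. After dilation, $\{\psi^{(\nu)}_{ik}\}_{k,\nu}$ is
an orthonormal basis for $V_{i+1}\ominus V_i$.

These spaces are mutually orthogonal, so the whole system is orthonormal. By
Theorem~\ref{approx}, for every $f\in L_2(\rd)$,
$$
S_jf=\sum_{i<j}(P_{i+1}f-P_if)=P_jf\longrightarrow f,\qquad j\to+\infty .
$$
Thus the system is a basis, and~(\ref{est}) is the same as~(\ref{jack}). The
last assertions of the theorem follow from~(\ref{est}) and~(\ref{rad}) for
$j\ge0$, and from $\|f-P_jf\|_2\le\|f\|_2$ for $j<0$.\qed

Let us compare the outcome with the earlier constructions. Suppose that $p'$ of
the cells $Q_l$ have positive measure, and let $N=\dim\Pi$. The cells contained
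in $MQ_1,\dots,MQ_p$ represent each class of cells modulo $M\zd$ exactly once,
so $mp'$ of them have positive measure. Hence $r=(m-1)p'N$. For the example of
Section~3 we recover Alpert's wavelets.

The spaces $V_j$ form a multiresolution analysis with $p'N$ compactly supported
scaling functions, whereas the frames of~\cite{S} and~\cite{H} come from a
single refinable function. Our wavelets are in general discontinuous.
Smoothness is not asserted in~\cite{S} either; for smooth tight frames
see~\cite{GR,H}. In exchange, we obtain an orthonormal basis for every dilation
matrix, which the extension principle alone does not guarantee.

\end{document}
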